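# Cauchy–Binet meets tree decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Włodarczyk proved that, given a tree decomposition of width $k$, Steiner trees can be counted in time $O^*((2^\omega+1)^k)$ and Hamiltonian cycles in time $O^*((2^\omega+2)^k)$. His proof evaluates signed convolutions at join nodes using Clifford algebras. We give a short proof that uses only textbook facts about determinants. We replace the Laplacian, a *sum* of local matrices, by a *product* of local matrices that has the Laplacian as its first-order term. By the Cauchy–Binet formula, a join is then an ordinary matrix product. No convolution or transform is needed, and one dynamic program gives both bounds.

## 1. Introduction

Graphs are simple, and $O^*$ hides factors polynomial in the input size. As in [1], $\omega\ge 2$ is an exponent of matrix multiplication: two $N\times N$ matrices of $b$-bit integers can be multiplied in time $N^\omega(b+\log N)^{O(1)}$. The usual recursive algorithms use space $N^2(b+\log N)^{O(1)}$. If $\omega$ is defined as an infimum, read $\omega+\varepsilon$, both here and in [1].

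We reprove the following theorem.

**Theorem 1 (Włodarczyk [1]).** *Given an $n$-vertex graph $G=(V,E)$ and a tree decomposition of width $k$, one can deterministically*

* *(a) count, for given $K\subseteq V$ and $i$, the subtrees of $G$ that have $i$ edges and contain $K$, in time $O^*((2^\omega+1)^k)$ and space $O^*(5^k)$;*
* *(b) count the Hamiltonian cycles of $G$ in time $O^*((2^\omega+2)^k)$ and space $O^*(6^k)$;*
* *(c) compute the minimum size of a feedback vertex set within the bounds of (a).*

### Previous work

Bodlaender, Cygan, Kratsch and Nederlof [2] introduced the determinant approach to these problems. For (a) and (b) they obtained times $O^*(10^k)$ and $O^*(15^k)$, or $O^*(5^k)$ and $O^*(6^k)$ on path decompositions. To our knowledge, Theorem 1 gives the best known treewidth bounds for the two counting problems, and [1] contains its only proof. That proof has four layers:

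1. It imports the dynamic programs of [2], whose joins are signed convolutions.
2. It reduces these to the *non-commutative subset convolution*, and that to multiplication in a Clifford algebra.
3. It maps the Clifford algebra to matrices by Leopardi's generalized FFT [3], with an analysis of precision.
4. For Hamiltonian cycles, it also recodes the states and constructs two more algebra isomorphisms.

Later accounts of the convolution [4, 5], and a related tensor rank bound [6], also go through Clifford algebras. The simplified treatment of joins in [7] concerns coordinatewise convolutions, whereas the signs here couple different coordinates.

### What is new

Our proof of Theorem 1 (Sections 2 and 3) uses none of these layers. Computing the minors of $A+B$ from those of $A$ and $B$ is a signed convolution, but computing the minors of $AB$ is a matrix multiplication. The identity
$$(\mathbf 1-tA)(\mathbf 1-tB)=\mathbf 1-t(A+B)+O(t^2)$$
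lets us trade sums for products once, before the dynamic program starts. This gives Lemma 2, a general statement about sums of determinants. Each part of Theorem 1 follows by a choice of local weights and matrices. The same argument also counts *directed* Hamiltonian cycles within the bounds of (b).

We use without proof only fast matrix multiplication, nice tree decompositions, the matrix-tree theorem, and the three identities (D1)–(D3) below.

Several ingredients are borrowed. Counting trees by determinants on a tree decomposition, and treating forests by adding an apex, follow [2]. The inclusion–exclusion for Hamiltonian paths is due to Björklund, Kaski and Koutis [8], and we include its proof. Reading off a lowest-order coefficient is familiar from border rank and fast subset convolution [9]. Matrix multiplication on graph decompositions goes back to Dorn [10].

The convolution theorem of [1] is no longer needed for Theorem 1. Since it has other uses, Section 4 gives it a separate short proof.

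## 2. Summing determinants over colourings

Let $M$ be a $V\times V$ matrix over a commutative ring, with $V$ linearly ordered. Write $\det M[I,J]$ for the minor with rows $I$ and columns $J$. It is $0$ if $|I|\ne|J|$, and $1$ if $I=J=\emptyset$. Say that $M$ *fixes* $v$ if it agrees with the identity matrix $\mathbf 1$ in row $v$ and in column $v$. A product of matrices that fix $v$ also fixes $v$.

**(D1) Cauchy–Binet.** $\ \det (MN)[I,J]=\sum_{P\subseteq V}\det M[I,P]\,\det N[P,J]$.

**(D2) Principal minor expansion.** $\ \det(\mathbf 1-M)[S,S]=\sum_{H\subseteq S}(-1)^{|H|}\det M[H,H]$.

**(D3) Laplace expansion.** Suppose $M$ fixes $v$. If $v$ lies in exactly one of $I$ and $J$, then $\det M[I,J]=0$. If $v$ is the $i$-th element of $I$ and the $j$-th element of $J$, then $\det M[I,J]=(-1)^{i+j}\det M[I-v,J-v]$.

Fix a constant $q\geq1$. For a colouring $\sigma$ of vertices with colours $0,1,\dots,q$, not necessarily proper, we always write $S=\sigma^{-1}(0)$. An *item* is a vertex or an edge of $G$, viewed as a set of one or two vertices. Suppose that for each item $e$ we are given

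* a weight $w_e(\sigma)$ that depends only on the colours of the vertices in $e$, and
* a $V\times V$ matrix $L_e$ that is zero outside $e\times e$.

Weights and matrix entries are integer polynomials in a constant number of variables, given by their full lists of coefficients.

**Lemma 2.** *Given a tree decomposition of $G$ of width $k$, the sum*
$$Z=\sum_{\sigma:V\to\{0,\dots,q\}}\ \Big(\prod_e w_e(\sigma)\Big)\,\det\Big(\sum_{e\subseteq S}L_e\Big)[S,S]$$
*can be computed in time $O^*((2^\omega+q)^k)$ and space $O^*((4+q)^k)$.*

**Proof.**

**Step 1: from a sum to a product.** Let $t$ be a new variable, and put
$$M(\sigma)=\prod_{e\subseteq S}(\mathbf 1-tL_e),$$
with the factors in any order. Then $\mathbf 1-M(\sigma)=t\big(\sum_{e\subseteq S}L_e+O(t)\big)$. Hence the determinant in $Z$ is the coefficient of $t^{|S|}$ in $\det(\mathbf 1-M(\sigma))[S,S]$.

From now on, include an extra factor $t$ in the weight of each vertex outside $S$. By (D2), the original sum $Z$ is the coefficient of $t^n$ in
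$$\sum_\sigma\Big(\prod_e w_e(\sigma)\Big)\sum_{H\subseteq S}(-1)^{|H|}\det M(\sigma)[H,H].\tag{1}$$

**Step 2: the tables.** In polynomial time, and without increasing the width, make the decomposition *nice* [11, §7.2]. It is then rooted, the root bag is empty, and every inner node $x$, with bag $B_x$, has one of three types:

* *introduce $v$*: one child $y$, and $B_x=B_y+v$;
* *forget $v$*: one child $y$, and $B_x=B_y-v$;
* *join*: a left child $y$ and a right child $z$, and $B_x=B_y=B_z$.

For each item $e$, choose a node whose bag contains $e$ and insert a join node above it. The other child of this join is a new leaf with the same bag. We say that this leaf *carries* $e$.

Let $F_x$ be the set of vertices forgotten in the subtree rooted at $x$. Every vertex is forgotten at exactly one node. Order $V$ by increasing depth of that node, breaking ties arbitrarily. The vertices of $B_x$ are forgotten strictly above $x$, so
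$$\text{every vertex of }B_x\text{ precedes every vertex of }F_x.\tag{2}$$

Consider the items carried by the leaves of the subtree rooted at $x$. Let $w_x(\sigma)$ be the product of their weights. Let $M_x(\sigma)$ be the product of $\mathbf 1-tL_e$ over those with $e\subseteq S$, in the left-to-right order of the leaves. Both depend only on the colours in $B_x\cup F_x$, and $M_x(\sigma)$ fixes every vertex outside $S\cap(B_x\cup F_x)$.

For each colouring $\beta$ of $B_x$, define a matrix $T_x^\beta$, indexed by subsets $I,J\subseteq\beta^{-1}(0)$, by
$$T_x^\beta(I,J)=\sum_{\sigma}w_x(\sigma)\sum_{H\subseteq S\cap F_x}(-1)^{|H|}\det M_x(\sigma)[I\cup H,\,J\cup H].\tag{3}$$
Here $\sigma$ ranges over the extensions of $\beta$ to $B_x\cup F_x$. At the root there is a single entry, and it equals (1).

**Step 3: the recurrences.**

*Leaf.* Here $F_x=\emptyset$. Each entry is one weight times one minor, and we compute it directly.

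*Introduce $v$.* We have $F_x=F_y$, $w_x=w_y$ and $M_x=M_y$, and this matrix fixes $v$. Let $\gamma$ be the restriction of $\beta$ to $B_y$. By (2), adding $H$ to $I$ or $J$ does not change the position of $v$. So (D3) gives
$$T_x^\beta(I,J)=\begin{cases}T_y^\gamma(I,J)&\text{if }v\notin I\cup J,\\ (-1)^{i+j}\,T_y^\gamma(I-v,J-v)&\text{if $v$ is $i$-th in $I$ and $j$-th in $J$},\\ 0&\text{otherwise.}\end{cases}$$

*Forget $v$.* We have $F_x=F_y+v$, $w_x=w_y$ and $M_x=M_y$. Let $\beta_c$ extend $\beta$ by giving $v$ the colour $c$. Splitting (3) by the colour of $v$, and by whether $v\in H$, gives
$$T_x^\beta(I,J)=\sum_{c=0}^qT_y^{\beta_c}(I,J)\;-\;T_y^{\beta_0}(I+v,J+v).$$

*Join.* We claim that
$$T_x^\beta=T_y^\beta\,T_z^\beta.\tag{4}$$
The set $F_x$ is the disjoint union of $F_y$ and $F_z$, and we have $w_x=w_yw_z$ and $M_x=M_yM_z$. Fix $\sigma$ and $H$ in (3). Put $A=\beta^{-1}(0)$, $H_y=H\cap F_y$ and $H_z=H\cap F_z$. By (D1),
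$$\det M_x[I\cup H,J\cup H]=\sum_{P\subseteq V}\det M_y[I\cup H,P]\;\det M_z[P,J\cup H].$$
Every vertex outside $A$ is fixed by $M_y$ or by $M_z$. So by (D3), a term vanishes unless $P=Q\cup H$ with $Q\subseteq A$. It also vanishes unless $|I|=|Q|=|J|$.

In the remaining terms, by (2), each vertex of $H$ has the same position in $I\cup H$, $Q\cup H$ and $J\cup H$. Since $M_y$ fixes the vertices of $H_z$, (D3) deletes them from the first minor with no change of sign. Likewise it deletes $H_y$ from the second. Thus
$$\det M_x[I\cup H,J\cup H]=\sum_{Q\subseteq A}\det M_y[I\cup H_y,Q\cup H_y]\;\det M_z[Q\cup H_z,J\cup H_z].$$
Multiply by $w_x(-1)^{|H|}=w_y(-1)^{|H_y|}\cdot w_z(-1)^{|H_z|}$ and sum over $\sigma$ and $H$. The choices on $F_y$ and on $F_z$ are independent, so we obtain $T_x^\beta(I,J)=\sum_QT_y^\beta(I,Q)\,T_z^\beta(Q,J)$. This is (4).

**Step 4: the cost.** There are polynomially many nodes. By (3), every entry is a polynomial in a constant number of variables, with polynomially bounded degree and coefficient length. The number of entries at node $x$ is
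$$\sum_\beta4^{|\beta^{-1}(0)|}=(4+q)^{|B_x|}.$$
At a node other than a join, each entry takes polynomial time. At a join, we evaluate (4) by multiplying the polynomially many integer coefficient matrices of the two factors pairwise. Up to a polynomial factor, this takes time
$$\sum_\beta2^{\omega|\beta^{-1}(0)|}=(2^\omega+q)^{|B_x|}.$$
Since $|B_x|\le k+1$ and $\omega\geq2$, the lemma follows. ∎

## 3. Proof of Theorem 1

Let $\chi_v$ be the unit column vector of $v$. For an edge $uv$, put $\Delta_{uv}=(\chi_u-\chi_v)(\chi_u-\chi_v)^{\mathsf T}$. The Laplacian of a graph with edge weights $c_e$ is the singular matrix $\sum_ec_e\Delta_e$. Kirchhoff's *matrix-tree theorem* says that each of its diagonal cofactors equals $\sum_T\prod_{e\in T}c_e$, where $T$ ranges over the spanning trees.

Let $\tau(S)$ be the number of spanning trees of $G[S]$. For parts (a) and (b), choose a vertex $r$ and set
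$$L_{uv}=\Delta_{uv}\ \text{ for }uv\in E,\qquad L_r=\chi_r\chi_r^{\mathsf T},\qquad L_v=0\ \text{ for }v\ne r.$$
If $r\in S$, the matrix in Lemma 2 is the Laplacian of $G[S]$ with $1$ added at position $(r,r)$. Its determinant is therefore the cofactor $\tau(S)$. We force $r\in S$ by resetting the weight of $r$ to $0$ in all nonzero colours. So, for any weights, Lemma 2 computes
$$\sum_{\sigma:\ r\in S}\tau(S)\prod_ew_e(\sigma).\tag{5}$$
Below, $\lambda$ and $\mu$ are variables, and all unspecified weights are $1$.

### (a) Steiner trees

Take $q=1$ and $r\in K$. Give weight $\lambda$ to each vertex in $S$, and weight $0$ to each vertex in $K\setminus S$. Then (5) equals $\sum_{S\supseteq K}\tau(S)\lambda^{|S|}$, and the answer is the coefficient of $\lambda^{i+1}$.

If $K=\emptyset$, add the answers for $K=\{r\}$ over all $r\in V$ and divide by $i+1$.

### (b) Hamiltonian cycles

Assume $n\ge3$ and fix any $r$. For $s\neq r$, let $h_s$ be the number of Hamiltonian paths between $r$ and $s$. The number of Hamiltonian cycles is $\frac12\sum_{s:\,rs\in E}h_s$, so it suffices to compute $h_s$.

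Root each spanning tree of $G$ at $r$, and call a vertex a *parent* if it has a child. The tree is a path from $r$ to $s$ exactly when its set of parents is $V-s$.

Let $d_S(v)$ be the number of neighbours of $v$ in $S$. A spanning tree has all its parents in $S$ exactly when $r\in S$ and the tree consists of a spanning tree of $G[S]$ together with one edge into $S$ from each $v\notin S$. For $r\in S$ there are $\tau(S)\prod_{v\notin S}d_S(v)$ such trees. By inclusion–exclusion,
$$h_s=\sum_{r\in S\subseteq V-s}(-1)^{n-1-|S|}\,\tau(S)\prod_{v\notin S}d_S(v).\tag{6}$$

Take $q=2$. Give vertices of colours $0,1,2$ the weights $\lambda,1,-1$ respectively, except that $s$ has weight $0$ in colour $0$. Give an edge weight $1+\lambda$ if its ends have colours $0$ and $2$. Once $S$ is fixed, each $v\notin S$ independently contributes $1$ in colour $1$, or $-(1+\lambda)^{d_S(v)}$ in colour $2$. So (5) equals
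$$\sum_{r\in S\subseteq V-s}\tau(S)\,\lambda^{|S|}\prod_{v\notin S}\big(1-(1+\lambda)^{d_S(v)}\big).$$
Since $1-(1+\lambda)^d=-d\lambda+O(\lambda^2)$, the coefficient of $\lambda^n$ is $-h_s$ by (6).

### (c) Feedback vertex set

Apply Lemma 2 with $q=1$, with $L_v=\chi_v\chi_v^{\mathsf T}$ for every vertex and $L_{uv}=\mu\Delta_{uv}$ for every edge. Give weight $\lambda$ to each vertex in $S$, and weight $\mu$ to each edge not contained in $S$.

Let $G_S$ be $G[S]$ with a new apex vertex adjacent to all of $S$. By the matrix-tree theorem, applied to the cofactor at the apex, the determinant in Lemma 2 is $\sum_T\mu^{|T\cap E|}$, summed over the spanning trees $T$ of $G_S$.

Hence the coefficient of $\lambda^j\mu^{|E|}$ in $Z$ counts the pairs $(S,T)$ in which $|S|=j$ and $T$ contains every edge of $G[S]$. Such a $T$ exists exactly when $G[S]$ is a forest. So this coefficient is nonzero exactly when $G$ has a feedback vertex set of size $n-j$.

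This completes the proof of Theorem 1. ∎

**Remark (directed Hamiltonian cycles).** Part (b) also holds for a digraph, given a decomposition of its underlying graph. Let $L_{uv}$ be the sum of $\chi_a(\chi_a-\chi_b)^{\mathsf T}$ over the arcs $(a,b)$ with $\{a,b\}=\{u,v\}$. The resulting Laplacian has zero row sums, so it is singular. By Tutte's directed matrix-tree theorem (see [8]), its cofactor at $r$ counts the spanning trees with all arcs directed towards $r$. Let $\tau(S)$ count these trees in $G[S]$, and let $d_S(v)$ count out-neighbours in $S$. The same argument then computes the number $h_s$ of directed Hamiltonian paths from $s$ to $r$. The answer is the sum of $h_s$ over the arcs $(r,s)$.

## 4. The non-commutative subset convolution

This section is independent of the previous two. For $A,B\subseteq\{1,\dots,\ell\}$, let $\operatorname{inv}(A,B)$ be the number of pairs $(a,b)\in A\times B$ with $a>b$.

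**Theorem 3 (Włodarczyk [1]).** *Let $f,g$ map subsets of $\{1,\dots,\ell\}$ to integers of $\ell^{O(1)}$ bits. All values of*
$$(f\diamond g)(X)=\sum_{A\uplus B=X}(-1)^{\operatorname{inv}(A,B)}f(A)g(B)$$
*can be computed in time $2^{\omega\ell/2}\ell^{O(1)}$.*

We keep the grouping by set size from [1, 9], and replace the Clifford algebra embedding and its recursive transforms by one formula, (7). That formula is a Jordan–Wigner representation written in coordinates. The link between such Pauli expansions and the Walsh–Hadamard transform is known (see [12]). The proof does not rely on this background.

**Proof.** By padding, assume $\ell=2m$. Encode a set $A$ as $(p,a)\in\mathbb F_2^m\times\mathbb F_2^m$, where $p_i=|A\cap\{2i-1,2i\}|\bmod2$, and $a_i=1$ exactly when $2i\in A$. This bijection turns symmetric difference into addition.

Let $\phi$ be the bilinear form $\phi(p,p')=\sum_{i>j}p_ip'_j$. If $A=(p,a)$ and $B=(p',a')$ are disjoint, then
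$$\operatorname{inv}(A,B)\equiv\phi(p,p')+a\cdot p'\pmod2.$$
The first term accounts for inversions between different blocks $\{2i-1,2i\}$, and the second for inversions within a block. Define
$$(f\star g)(s,c)=\sum_{p+p'=s}\ \sum_{a+a'=c}(-1)^{\phi(p,p')+a\cdot p'}f(p,a)\,g(p',a').$$
Let $f_i$ agree with $f$ on sets of size $i$ and vanish elsewhere, and define $g_j$ likewise. Sets $A$ and $B$ are disjoint exactly when $|A\triangle B|=|A|+|B|$. Hence $(f\diamond g)(X)=\sum_{i+j=|X|}(f_i\star g_j)(X)$, and it suffices to compute $\star$.

Define a $2^m\times2^m$ matrix $\widetilde f$, indexed by $u,v\in\mathbb F_2^m$, by
$$\widetilde f(u,v)=\sum_a(-1)^{\phi(u+v,\,v)+a\cdot v}f(u+v,a).\tag{7}$$
For each fixed $p=u+v$, this is the Walsh–Hadamard transform of $f(p,\cdot)$ followed by sign changes. So the map $f\mapsto\widetilde f$ can be computed and inverted exactly in time $4^m\ell^{O(1)}$.

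In the sum $\sum_v\widetilde f(u,v)\,\widetilde g(v,w)$, put $p=u+v$ and $p'=v+w$. As $v$ varies, $(p,p')$ ranges over all pairs with $p+p'=u+w$. Since $v=p'+w$, the sign of the term $f(p,a)g(p',a')$ has exponent
$$\phi(p,v)+a\cdot v+\phi(p',w)+a'\cdot w=\big(\phi(p,p')+a\cdot p'\big)+\big(\phi(u+w,w)+(a+a')\cdot w\big).$$
This is also its exponent in $\widetilde{f\star g}(u,w)$. Thus $\widetilde{f\star g}=\widetilde f\,\widetilde g$, and $\star$ costs one product of $2^m\times2^m$ matrices. ∎

## References

1. M. Włodarczyk. Clifford algebras meet tree decompositions. IPEC 2016; *Algorithmica* 81, 2019. arXiv:1609.07134.
2. H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Information and Computation* 243, 2015. arXiv:1211.1505.
3. P. Leopardi. A generalized FFT for Clifford algebras. *Bulletin of the Belgian Mathematical Society – Simon Stevin* 11, 2005.
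4. C. Brand, H. Dell, T. Husfeldt. Extensor-coding. STOC 2018. arXiv:1804.09448.
5. J. Alman, D. Hirsch. Parameterized sensitivity oracles and dynamic algorithms using exterior algebras. arXiv:2204.10819.
6. C. Brand, K. Pratt. An algorithmic method of partial derivatives. arXiv:2005.05143.
7. C. Brand, R. Curticapean, B. Li, K. Pratt. Faster convolutions: Yates and Strassen revisited. arXiv:2505.22410.
8. A. Björklund, P. Kaski, I. Koutis. Directed Hamiltonicity and out-branchings via generalized Laplacians. ICALP 2017. arXiv:1607.04002.
9. A. Björklund, T. Husfeldt, P. Kaski, M. Koivisto. Fourier meets Möbius: fast subset convolution. STOC 2007.
10. F. Dorn. Dynamic programming and fast matrix multiplication. ESA 2006.
11. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
12. T. N. Georges, B. K. Berntson, C. Sünderhauf, A. V. Ivanov. Pauli decomposition via the fast Walsh–Hadamard transform. arXiv:2408.06206.
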